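\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the stability of pullbacks of foliations on weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gargiulo Acea, Molinuevo, Quallbrunn and Velazquez proved that, for suitable split foliations on a weighted projective space, every first order deformation of a generic pullback comes from deforming the map and the foliation. We give an elementary proof, by a single induction on the order of vanishing along the base locus of the map. It does not need their non-positivity hypothesis, and it shows exactly which foliations satisfy the conclusion.
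\end{abstract}

\tableofcontents

\bigskip
{\small\noindent\textbf{\textit{Keywords:}} Codimension one foliations - Pullback components - Weighted projective spaces - Unfoldings.}

\section{Introduction}

This note concerns the irreducible components of the scheme of codimension one foliations on complex projective space,
\[
\FF^1(\PP^n,d)=\{[\omega]\in\PP H^0(\PP^n,\Omega^1_{\PP^n}(d)) : \omega\wedge d\omega=0,\ \operatorname{codim}\operatorname{Sing}(\omega)\ge 2\}.
\]
Many of the known components consist of pullbacks. Cerveau, Lins Neto and Edixhoven \cite{CLE} showed that pullbacks of foliations on $\PP^2$ by generic rational maps fill out components. Cukierman and Pereira \cite{CP} did the same for linear pullbacks of suitable foliations with split tangent sheaf.

Gargiulo Acea, Molinuevo, Quallbrunn and Velazquez \cite{GMQV} obtained many more components by computing the Zariski tangent space at a generic pullback of a split foliation on a weighted projective space. Their proof works on a sequence of thickenings of the preimage of the singular scheme. It uses depth estimates for these schemes, Saito's division theorem, a determinantal resolution together with the degrees of its syzygies, and a descent theorem from \cite{GMV}.

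Later, Perrella \cite[Theorem 0.2]{P} proved a related statement by means of schemes of flags of sheaves and the stability of conical singularities. He allows more general sources and states no sign condition on the splitting. However, his target is unweighted and his deformations are parametrized by smooth curves, so his theorem does not contain that of \cite{GMQV}.

Here we prove the theorem of \cite{GMQV} without any of these tools. We use Cartan's formula, the implicit function theorem, and the two textbook facts (A) and (B) recalled in Section~\ref{sec:prelim}.

Several ingredients have precedents. That a pullback looks like a cone near the base locus is exploited in \cite{CLE} and \cite{P}. The ideal $I$ defined below goes back to Suwa \cite{S}. For ordinary projective space, Lemma~\ref{lem:split} is due to Massri, Molinuevo and Quallbrunn \cite[Section 5]{MMQ}. The rescaling in Lemma~\ref{lem:limit} is a weighted form of the usual deformation to the normal cone. Lemma~\ref{lem:euler} is a version, with weights and parameters, of the regularity of Camacho and Lins Neto \cite{CL}, whose link with unfoldings through the radial field is due to Molinuevo \cite{M}. What we add is the induction on the graph of the map, which reduces the global theorem to that computation. All four lemmas are proved in full.

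\subsection{Statement of results}

Let $X=\PP^m(e_0,\dots,e_m)$ and $P=\CC[x_0,\dots,x_m]$. Give $x_i$ and $dx_i$ the weight $e_i$, and put $E=\sum e_ix_i\,\partial/\partial x_i$. We work in homogeneous coordinates throughout.

\begin{definition}
A \emph{foliation of degree $\delta$} on $X$ is given by a polynomial form $\alpha=\sum A_i\,dx_i$ of weight $\delta$ such that $i_E\alpha=0$, $\alpha\wedge d\alpha=0$, and the $A_i$ have no common factor. It is \emph{split} if its tangent sheaf $\T_\alpha\subseteq\T_X$ is a direct sum of sheaves $\OO_X(\delta_i)$. A \emph{Zariski tangent vector} of $\alpha$ is a polynomial $1$-form $\beta$ of weight $\delta$ with
\[
i_E\beta=0,\qquad \alpha\wedge d\beta+\beta\wedge d\alpha=0 .
\]
\end{definition}

The same definitions apply to $\PP^n$, with coordinate ring $S=\CC[z_0,\dots,z_n]$ and radial field $R=\sum z_j\,\partial/\partial z_j$.

\begin{definition}
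A rational map $F:\PP^n\dashrightarrow X$ of \emph{degree $k\ge1$} is given by homogeneous polynomials $F_i\in S$ of degrees $ke_i$ with no common factor. We call it \emph{generic} if $dF_0,\dots,dF_m$ are linearly independent at every point of
\[
B=\{z\in\CC^{n+1}\setminus\{0\} : F_0(z)=\dots=F_m(z)=0\}.
\]
\end{definition}

By Bertini's theorem this is a dense Zariski open condition.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\alpha$ be a split foliation of degree $\delta$ on $X$ such that the zero set of $d\alpha$ has codimension at least $3$. Let $n\ge m+2$, let $F:\PP^n\dashrightarrow X$ be generic of degree $k$, and put $\omega=F^*\alpha$. Then for every Zariski tangent vector $\eta$ of $\omega$ there are a rational map $G:\PP^n\dashrightarrow X$ of degree $k$ and a Zariski tangent vector $\beta$ of $\alpha$ with
\[
\omega+\eps\eta=(F+\eps G)^*(\alpha+\eps\beta),\qquad \eps^2=0 .
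\]
\end{theorem}

This is \cite[Theorem 1]{GMQV} with the hypothesis $\delta_i\le0$ removed. The remaining assumptions on $\alpha$ enter only through the graded ideals
\[
J=(A_0,\dots,A_m),\qquad I=\{h\in P : h\,d\alpha\in\alpha\wedge\Omega^1_P\},
\]
and we can say exactly what is needed of them.

\begin{theorem}\label{thm:iff}
Let $\alpha$ be any foliation of degree $\delta$ on $X$, let $n\ge m+2$, and let $F$ be generic. The conclusion of Theorem~\ref{thm:main} holds if and only if
\begin{equation}\label{U}
I_w\subseteq J_w\quad\text{for every weight } w<\delta. \tag{$*$}
\end{equation}
\end{theorem}

As in \cite{GMQV}, this produces irreducible components.

\begin{corollary}\label{cor}
Let $\C$ be a generically reduced irreducible component of the scheme $\FF^1(X,\delta)$ of foliations of degree $\delta$ on $X$, whose general member satisfies \eqref{U}. For $n\ge m+2$ and $k\geq 1$, the pullbacks of members of $\C$ by generic maps of degree $k$ are dense in a generically reduced irreducible component of $\FF^1(\PP^n,k\delta)$.
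\end{corollary}

\section{Preliminaries}\label{sec:prelim}

We take the weights to be well formed, as is implicit in the identification $\mathrm{Cl}(X)\simeq\ZZ$ of \cite[Section 2]{GMQV}. That is, the action $t\cdot x=(t^{e_0}x_0,\dots,t^{e_m}x_m)$ of $\CC^*$ is free outside a set of codimension at least $2$. This serves only to pass between sheaves on $X$ and polynomials. For other weights everything below holds if $X$ is read as the quotient stack.

From now on $n\ge m+2$, $F$ is generic and $\omega=F^*\alpha$. In particular $B$ is non-empty and smooth of dimension $n-m\ge2$. We shall use two standard facts.
\begin{itemize}
\item[(A)] The ring of regular functions on $B$ is $S/(F_0,\dots,F_m)$. Indeed, this complete intersection is smooth away from the origin, which has codimension at least $2$ in it. It is therefore normal \cite[Proposition II.8.23]{H}, and functions extend across the origin.
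\item[(B)] If $U\subseteq\CC^{m+1}$ is Zariski open and its complement has codimension at least $3$, then $H^0(U,\OO_U)=P$ and $H^1(U,\OO_U)=0$ \cite[Exercises III.2.3, III.3.3, III.3.4]{H}.
\end{itemize}

For any tuple $G$ of homogeneous polynomials $G_i\in S$ of degrees $ke_i$, we have $(F+\eps G)^*\alpha=\omega+\eps\eta_G$, where
\begin{equation}\label{etaG}
\eta_G=\sum_i A_i(F)\,dG_i+\sum_{i,j}\frac{\partial A_i}{\partial x_j}(F)\,G_j\,dF_i .
\end{equation}
The form $\eta_G$ is linear in $G$. It is a Zariski tangent vector of $\omega$, because $(F+\eps G)^*\alpha$ is integrable and, by Euler's identity, is annihilated by $i_R$. The equation in Theorem~\ref{thm:main} amounts to
\begin{equation}\label{goal}
\eta=\eta_G+F^*\beta .
\end{equation}

\begin{remark}\label{rem:G}
It is enough to find any tuple $G$ satisfying \eqref{goal}, possibly with a common factor. Indeed, $G^0=(e_0F_0,\dots,e_mF_m)$ is generic and $\eta_{G^0}=\delta\omega$. So we may replace $(G,\beta)$ by $(G+sG^0,\beta-s\delta\alpha)$, and $G+sG^0$ is a generic rational map for large $s$.
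\end{remark}

\subsection{Idea of the proof}

We want to rewrite $\eta$, which is a form in the variables $z$, as a form in the variables $x=F(z)$. We do so gradually, using both sets of variables. Consider the graph
\[
\Gamma:\CC^{n+1}\to\CC^{m+1}\times\CC^{n+1},\qquad \Gamma(z)=(F(z),z).
\]
A polynomial form on the product has \emph{bidegree} $(a,b)$ if it has weight $a$ in $x,dx$ and degree $b$ in $z,dz$. Put
\[
W_w=\{\text{$1$-forms of bidegree }(w,k(\delta-w))\},\qquad W_{\ge w}=W_w\oplus\dots\oplus W_\delta .
\]
Thus $W_0$ consists of the $1$-forms of degree $k\delta$ in $z$ alone, $W_\delta$ consists of those of weight $\delta$ in $x$ alone, and $W_w=0$ for $w>\delta$. We start with $\eta\in\Gamma^*W_0$ and must reach $\eta-\eta_G\in\Gamma^*W_\delta$.

Regard $\alpha$ as a form on the product, so that $\Gamma^*\alpha=\omega$, and set
\[
Y=\CC^{m+1}\times B,\qquad D\theta=\alpha\wedge d\theta+\theta\wedge d\alpha .
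\]
We write $\theta|_Y$ for the pullback of a form to the manifold $Y$.

Rescaling $x$ degenerates the graph to $Y$, so the lowest term of a tangent vector solves $D\theta=0$ on $Y$ (Lemma~\ref{lem:limit}). In weight less than $\delta$, contraction with $E$ shows that such a solution is a Lie derivative of $\alpha$ (Lemma~\ref{lem:euler}), which we can absorb in $G$. What is left vanishes on $Y$, and replacing $F_j$ by $x_j$ raises its weight (Lemma~\ref{lem:raise}).

\section{Proof of the Main Theorem}\label{sec:proof}

The first lemma is the only place where the hypotheses on $\T_\alpha$ and $d\alpha$ are used.

\begin{lemma}\label{lem:split}
If $\alpha$ is as in Theorem~\ref{thm:main}, then $I\subseteq J$. In particular \eqref{U} holds.
\end{lemma}

\begin{proof}
Let $h\in I$. The product of $h$ with any coefficient of $d\alpha$ lies in $J$. If $m=1$, then $d\alpha$ has a non-zero constant coefficient and we are done. If $m\ge2$, then (B) applies to $U=\{x\ne0: d\alpha(x)\neq0\}$, and $h$ is a section of $J\OO_U$. Consider the exact sequence
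\[
0\longrightarrow\K\longrightarrow\T_U=\OO_U^{m+1}\xrightarrow{\ \alpha\ }J\OO_U\longrightarrow0 .
\]
The sheaf $\K/\OO_UE$ is the kernel of $\alpha$ on the vector bundle $\T_U/\OO_UE$, so it is reflexive. Where $\CC^*$ acts freely, it is the pullback of $\T_\alpha\simeq\bigoplus\OO_X(\delta_i)$, hence free. Being reflexive and free outside codimension $2$, it is free on $U$. Now (B) gives $H^1(U,\K)=0$. Hence $h$ lifts to $H^0(U,\T_U)=P^{m+1}$, that is, $h\in J$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\theta=\theta_w+\dots+\theta_\delta$ with $\theta_u\in W_u$. If $\Gamma^*\theta$ is a Zariski tangent vector of $\omega$, then $(D\theta_w)|_Y=0$.
\end{lemma}

\begin{proof}
Fix $(a,p)\in Y$. Since $F$ is a submersion at $p$, there is a holomorphic map $\phi$ from a neighbourhood of $(0,p)$ in $Y$ to $\CC^{n+1}$ with $F(\phi(x,y))=x$ and $\phi(0,y)=y$. For $(x,y)\in Y$ near $(a,p)$ and $t$ small, put
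\[
\psi_t(x,y)=(x,\phi(t\cdot x,y)),
\]
and let $\sigma_t(x,z)=(t\cdot x,z)$. The map $\sigma_t\circ\psi_t$ factors through $\Gamma$, and $\Gamma^*D\theta=0$ by hypothesis. Therefore
\[
0=\psi_t^*\sigma_t^*D\theta=\sum_{u\ge w}t^{\delta+u}\,\psi_t^*D\theta_u .
\]
Divide by $t^{\delta+w}$ and let $t\to0$. As $\psi_0$ is the inclusion of $Y$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:euler}
Assume \eqref{U}. Let $w<\delta$ and let $\theta\in W_w$ satisfy $(D\theta)|_Y=0$. Then $(\theta-L_v\alpha)|_Y=0$ for some vector field $v=\sum v_i\,\partial/\partial x_i$, where $v_i\in\CC[x,z]$ has bidegree $(e_i+w-\delta,\,k(\delta-w))$.
\end{lemma}

\begin{proof}
Put $h=i_E\theta/(w-\delta)$. By Cartan's formula, $i_Ed\alpha=\delta\alpha$ and $i_Ed\theta=w\theta-(w-\delta)\,dh$. Hence
\[
i_ED\theta=(w-\delta)\bigl(h\,d\alpha-\alpha\wedge(\theta-dh)\bigr).
\]
Since $E$ is tangent to $Y$, we get
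\begin{equation}\label{unf}
h\,d\alpha=\alpha\wedge(\theta-dh)\quad\text{on }Y.
\end{equation}
Restricting to $\CC^{m+1}\times\{p\}$ shows that $h(\cdot,p)\in I_w\subseteq J_w$ for every $p\in B$. Expand $h=\sum a_r(x)g_r(z)$ in a basis $(a_r)$ of $P_w$ that extends a basis of $J_w$. Then $g_r$ vanishes on $B$ whenever $a_r\notin J_w$. Writing the other $a_r$ in terms of the $A_i$, we obtain $v_i$ of the stated bidegrees with $h=\sum A_iv_i=i_v\alpha$ on $Y$.

Contracting $\alpha\wedge d\alpha=0$ with $v$ gives $h\,d\alpha=\alpha\wedge i_vd\alpha$ on $Y$. Comparing with \eqref{unf}, we see that
\[
\rho=(\theta-L_v\alpha)|_Y=(\theta-dh-i_vd\alpha)|_Y
\]
satisfies $\alpha\wedge\rho=0$. In local coordinates $y$ on $B$, write $\rho=\sum b_i\,dx_i+\sum c_l\,dy_l$. Then $c_l=0$ and $A_ib_j=A_jb_i$. For fixed $y$ the $b_i$ are polynomials in $x$. As the $A_i$ have no common factor, $b_i=fA_i$ for a polynomial $f$ of weight $w-\delta<0$. Thus $f=0$ and $\rho=0$.
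\end{proof}

\begin{lemma}\label{lem:raise}
If $\theta\in W_w$ and $\theta|_Y=0$, then $\Gamma^*\theta\in\Gamma^*W_{\ge w+1}$.
\end{lemma}

\begin{proof}
The $dF_j$ form a basis of the conormal bundle of $Y$. So at the points of $Y$ we have $\theta=\sum c_j\,dF_j$, with $c_j$ regular functions on $Y$. By (A), the ring of such functions is $\CC[x,z]/(F_0,\dots,F_m)$. Therefore
\[
\theta=\sum_j(c_j\,dF_j+F_j\mu_j)
\]
for polynomials $c_j$ and polynomial $1$-forms $\mu_j$. Taking bihomogeneous parts, we may assume that $c_j$ and $\mu_j$ have bidegree $(w,k(\delta-w-e_j))$. Then $c_j\,dx_j+x_j\mu_j$ lies in $W_{w+e_j}$ and has the same pullback by $\Gamma$ as $c_j\,dF_j+F_j\mu_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{U} holds by Lemma~\ref{lem:split}. We show by induction on $w=0,\dots,\delta$ that
\[
\eta-\eta_G\in\Gamma^*W_{\ge w}\quad\text{for some tuple }G.
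\]
For $w=0$ take $G=0$. Suppose that $w<\delta$ and $\eta-\eta_G=\Gamma^*(\theta_w+\dots+\theta_\delta)$ with $\theta_u\in W_u$. This is a Zariski tangent vector of $\omega$, so Lemmas~\ref{lem:limit} and~\ref{lem:euler} give a field $v$ with $(\theta_w-L_v\alpha)|_Y=0$. Here
\[
L_v\alpha=\sum_iA_i\,dv_i+\sum_{i,j}\frac{\partial A_i}{\partial x_j}\,v_j\,dx_i\in W_w .
\]
The polynomials $G'_i=v_i(F(z),z)$ have degrees $ke_i$, and $\Gamma^*L_v\alpha=\eta_{G'}$ by \eqref{etaG}. By Lemma~\ref{lem:raise},
\[
\eta-\eta_{G+G'}=\Gamma^*(\theta_w-L_v\alpha)+\Gamma^*(\theta_{w+1}+\dots+\theta_\delta)\in\Gamma^*W_{\ge w+1},
\]
which completes the induction.

For $w=\delta$ we obtain $\eta-\eta_G=F^*\beta$, where $\beta$ is a $1$-form of weight $\delta$ in $x$ alone. Since $F^*\beta$ is a Zariski tangent vector of $\omega$,
\[
kF^*(i_E\beta)=i_RF^*\beta=0,\qquad F^*(\alpha\wedge d\beta+\beta\wedge d\alpha)=0 .
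\]
As $F$ is a submersion along $B$, the map $F^*$ is injective on polynomial forms. So $\beta$ is a Zariski tangent vector of $\alpha$. This proves \eqref{goal}, and hence the theorem by Remark~\ref{rem:G}.
\end{proof}

\section{Application to irreducible components}

After Lemma~\ref{lem:split}, the proof above used only \eqref{U}. It therefore also proves the ``if'' part of Theorem~\ref{thm:iff}, from which the corollary follows by the usual tangent space argument.

\begin{proof}[Proof of Corollary~\ref{cor}]
First, for generic $F$ the form $F^*\alpha$ does not vanish on a hypersurface. Such a hypersurface would be a cone, so it would meet $B$. But near $B$ the map $F$ is a submersion, and there the zeros of $F^*\alpha$ have codimension at least $2$.

Let $Z$ be the smooth irreducible variety of pairs $(F,\alpha)$, where $F$ is generic and $[\alpha]$ lies in a dense open subset of $\C$ on which $\FF^1(X,\delta)$ is smooth and \eqref{U} holds. By \eqref{goal}, the morphism
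\[
Z\to\FF^1(\PP^n,k\delta),\qquad (F,\alpha)\mapsto[F^*\alpha],
\]
is surjective on Zariski tangent spaces. It factors through the reduced closure $V$ of its image. So at a general point of $V$ the tangent space of $\FF^1(\PP^n,k\delta)$ has dimension $\dim V$. Near such a point the scheme is smooth and equal to $V$.
\end{proof}

By Lemma~\ref{lem:split} this contains \cite[Corollary 2]{GMQV}, from which the components listed in that paper are derived.

\section{A word on the hypotheses}

It remains to see that \eqref{U} cannot be weakened.

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:iff}]
Let $0\ne h\in I_w$ with $w<\delta$, and write $h\,d\alpha=\alpha\wedge(\tau-dh)$ with $\tau\in\Omega^1_P$ of weight $w$. Contracting with $E$ gives $i_E\tau=(w-\delta)h$. Choose $p\in B$ and a homogeneous $g\in S$ of degree $k(\delta-w)$ with $g(p)\neq0$. Then $H=gh$ and $\theta=g\tau+h\,dg\in W_w$ satisfy
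\[
H\,d\alpha=\alpha\wedge(\theta-dH).
\]
Wedging this identity with $\theta-dH$ gives $(\theta-dH)\wedge d\alpha=0$. Differentiating it gives $D\theta=2(\theta-dH)\wedge d\alpha$, so $D\theta=0$. Moreover,
\[
\eta=\Gamma^*\theta=g\,F^*\tau+h(F)\,dg
\]
satisfies $i_R\eta=k(w-\delta)\,g\,h(F)+k(\delta-w)\,g\,h(F)=0$. Thus $\eta$ is a Zariski tangent vector of $\omega$, and by assumption $\eta=\eta_G+F^*\beta$.

Since $R(p)\in\ker dF_p$, there is a holomorphic vector field $\xi$ near $p$, tangent to the fibres of $F$, with $\xi(p)=R(p)$. Evaluating both expressions for $\eta$ on $\xi$ gives
\[
h(F)\,\xi(g)=\sum_iA_i(F)\,\xi(G_i),
\]
and $\xi(g)(p)=k(\delta-w)g(p)\ne0$. Divide by $\xi(g)$ and compose with a local section of $F$ through $p$. We get $h=\sum A_iu_i$ for power series $u_i$ in $x$, and the terms of weight $w$ show that $h\in J$.
\end{proof}

\begin{example}
Let $\alpha=Q_0\,dQ_1-Q_1\,dQ_0$ define a general pencil of conics on $\PP^2$. Then $\delta=4$ and $\T_\alpha\simeq\OO(-1)$. We have $Q_0\,d\alpha=-2\,\alpha\wedge dQ_0$, so $Q_0\in I_2$, while $J$ is generated by cubics. Hence \eqref{U} fails, and the hypothesis on $d\alpha$ cannot simply be omitted from Theorem~\ref{thm:main}.
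\end{example}

\end{document}
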